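\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\title{\bf Large data well-posedness at the critical regularity for generalized fractional KdV equations with weak dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\def\C{\mathcal{C}}
\def\U{\mathcal{U}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\re{\mathop{\rm Re}\nolimits}

\begin{document}
\maketitle

\noindent {\bf Abstract.}\, We study the equations $\partial_tu+D_x^\alpha\partial_xu\pm\partial_x(u^{k+1})=0$ for $0<\alpha<1$, a range in which the flow is quasilinear. When $\alpha>2-\sqrt2$ and $k$ exceeds an explicit number $k_\alpha$, we prove local well-posedness for data of any size in $H^{s_c}(\R)$, where $s_c=1/2-\alpha/k$ is the scaling exponent, and scattering for small data. For all $0<\alpha<1$ and $k\geq4$ we obtain local well-posedness in $H^s(\R)$ if $s\geq s_c$ and $s>\max\{1-\alpha,\,1-\frac\alpha2-\frac1{6-2\alpha}\}$. When $\alpha>2-\sqrt{3/2}$ this covers the energy space, up to and including the energy-critical power.

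\section{Introduction}

This paper is concerned with the Cauchy problem for the generalized fractional Korteweg-de Vries equations
\begin{equation}\label{eq}\tag{gfKdV}
\left\{\begin{array}{l}\partial_tu+D_x^\alpha\partial_xu+\mu\,\partial_x(u^{k+1})=0,\quad t,x\in\R,\\ u(0,x)=u_0(x).\end{array}\right.
\end{equation}
Here $u$ is real-valued, $\mu=\pm1$, $k$ is a positive integer and $D_x^\alpha$ is the Fourier multiplier with symbol $|\xi|^\alpha$. Smooth solutions conserve the $L^2$ norm and the energy
$$H(u)=\int_\R\Big(\frac12|D_x^{\alpha/2}u|^2+\frac{\mu}{k+2}u^{k+2}\Big)dx,$$
so the energy space is $H^{\alpha/2}(\R)$.

\vskip 0.3cm

The set of solutions is preserved by the dilations $u\mapsto r^{\alpha/k}u(r^{1+\alpha}t,rx)$, $r>0$. These are isometries of $\dot H^{s_c}(\R)$ for
$$s_c=\frac12-\frac\alpha k,$$
and a basic question is whether the Cauchy theory reaches this exponent.

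\vskip 0.3cm

When $1\leq\alpha\leq2$ and $k\geq4$ the answer is positive. The case $\alpha=2$ is due to Kenig, Ponce and Vega \cite{KPV}, and the case $1<\alpha<2$ to Campos, Linares and Santos \cite{CLS}. At $\alpha=1$, the generalized Benjamin-Ono equation, local smoothing recovers the derivative in the nonlinearity with nothing to spare. Small data were treated by Molinet and Ribaud \cite{MR}. Large critical data were treated with a gauge transform, by Burq and Planchon \cite{BP} for $k=4$ and by Vento \cite{V} for all $k\geq4$. All these solutions are constructed by contraction.

\vskip 0.3cm

When $0<\alpha<1$ local smoothing no longer recovers a full derivative, and the low regularity results that we know of concern $k=1$. Linares, Pilod and Saut \cite{LPS} lowered the classical threshold $s>3/2$ to $s>3/2-3\alpha/8$. Molinet, Pilod and Vento obtained $s>3/2-5\alpha/4$ in \cite{MPV1}, and then $s>1-3\alpha/4$ for $\alpha\geq2/3$ in \cite{MPV2}. See also Molinet and Zhu \cite{MZ} for data in $L^2$. These results stay above the scaling exponent, and the best of them rely on the strong non-resonance of the quadratic interaction. It is pointed out in \cite{MPV2} that the gauge transforms of \cite{HIKK,AL} are not known to extend to $\alpha<1$.

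\vskip 0.3cm

For $k\geq2$ the nonlinearity has resonant interactions. Klein, Saut and Wang \cite{KSW} noted the lack of a low regularity theory for weak dispersion already when $k=2$, and the results of Molinet and Tanaka \cite{MT} on general nonlinearities require $\alpha\geq1$. For $\alpha<1$ and $k\geq4$ we are not aware of any well-posedness result in $H^s(\R)$ with $s\leq1$. We show here that, for $\alpha>2-\sqrt2$ and large $k$, well-posedness holds all the way down to $s=s_c$, with no restriction on the size of the data, although the flow map is not smooth.

\section{Notations and main results}
\subsection{Notations}
We write $A\lesssim B$ if $A\leq CB$, and $A\sim B$ if $A\lesssim B\lesssim A$. The constant may depend on $\alpha$, $k$, $s$ and the parameters fixed in Section \ref{sec-spaces}, but not on frequencies or time intervals. We set $\la x\ra=\max(1,|x|)$, $\tau_hv(x)=v(x-h)$, $\omega(\xi)=\xi|\xi|^\alpha$ and $V(t)=e^{-tD_x^\alpha\partial_x}$. The multiplier with symbol $\Omega(\xi)$ is denoted by $\Omega(D)$. The spectrum of a function is the support of its Fourier transform in $x$. For functions on $I\times\R$, $L^q$ means $L^q(I\times\R)$.

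We need a Littlewood-Paley decomposition that is finer than the dyadic one. Let
$$\lambda=2^{1/8},\qquad \D=\{\lambda^j:j\in\Z\},\qquad K=10k.$$
The frequencies $L,M,N,N',N_j,\nu$ always belong to $\D$. Fix a smooth $\chi\geq0$ supported in $[\lambda^{-1},\lambda]$ such that $\sum_N\chi(\xi/N)=1$ for $\xi>0$. Let $Q_N$ be the multiplier with symbol $\chi(\xi/N)$, and let $\phi_N$ be its convolution kernel. Thus $Q_N$ keeps only positive frequencies. For real $u$ we put
$$u_N=2\re Q_Nu,\qquad u_{\ll N}=\sum_{M\leq N/K}u_M,\qquad u_{\sim N}=\sum_{N/2\leq M\leq2N}u_M .$$
Finally, let
$$s_\alpha=\max\Big\{1-\alpha,\ 1-\frac\alpha2-\frac1{6-2\alpha}\Big\},\qquad k_\alpha=\frac{2\alpha(3-\alpha)}{4\alpha-\alpha^2-2}.$$
If $2-\sqrt2<\alpha<1$, then $4<k_\alpha<\infty$, and $k>k_\alpha$ is equivalent to $s_c>s_\alpha$.

\subsection{Main results}
The resolution spaces $X^s(I)\subset\C(I,H^s(\R))$ are defined in Section \ref{sec-spaces}. We begin with the critical case.

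\begin{theorem}\label{th-crit}
Let $2-\sqrt2<\alpha<1$ and $k>k_\alpha$. For every $u_0\in H^{s_c}(\R)$ there is $T=T(u_0)>0$ such that (\ref{eq}) has exactly one solution in $X^{s_c}([-T,T])$. The same $T$ works in a neighborhood of $u_0$. On this neighborhood the flow map is continuous from $H^{s_c}(\R)$ to $X^{s_c}([-T,T])$, and any two solutions satisfy
$$\sup_{|t|\leq T}\|u(t)-\tilde u(t)\|_{L^2}\lesssim\|u(0)-\tilde u(0)\|_{L^2}.$$
\end{theorem}

Here $2-\sqrt2\approx0.586$. The condition on $k$ reads $k\geq5$ for $\alpha=9/10$, $k\geq8$ for $\alpha=3/4$ and $k\geq15$ for $\alpha=2/3$. As $\alpha\to1$, $k_\alpha$ tends to $4$, the threshold in \cite{BP,V}. Theorem \ref{th-crit} is the case $s=s_c$ of the next statement.

\begin{theorem}\label{th-gen}
Let $0<\alpha<1$, $k\geq4$, $s\geq s_c$ and $s>s_\alpha$. Then the conclusions of Theorem \ref{th-crit} hold with $s$ in place of $s_c$. If $s>s_c$, then $T$ depends only on an upper bound for $\|u_0\|_{H^s}$.
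\end{theorem}

Small solutions are global and asymptotically free, without any decay assumption on the data.

\begin{theorem}\label{th-scat}
In the setting of Theorem \ref{th-gen}, assume that $k>6-2\alpha$. There is $\eps>0$ such that, if $\|u_0\|_{H^s}\leq\eps$, the solution is global and $V(-t)u(t)$ has limits in $H^s(\R)$ as $t\to\pm\infty$. If $\alpha$ and $k$ are as in Theorem \ref{th-crit}, it is enough that $u_0\in H^s(\R)$ and $\|u_0\|_{\dot H^{s_c}}\leq\eps$.
\end{theorem}

\begin{corollary}\label{cor}
Let $2-\sqrt{3/2}<\alpha<1$ and $4\leq k\leq\frac{2\alpha}{1-\alpha}$. Then (\ref{eq}) is locally well-posed in $H^{\alpha/2}(\R)$. This includes the energy-critical equations $\alpha=\frac k{k+2}$, $k\geq7$. If $k<\frac{2\alpha}{1-\alpha}$ is even and $\mu=1$, all these solutions are global.
\end{corollary}

\begin{remark}
The flow map from $H^s$ to $\C([0,T],H^s)$ is not of class $\C^{k+1}$ at the origin, so these results cannot be obtained by Picard iteration. Otherwise, as in \cite{MST}, the expression
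$$\int_0^tV(t-t')\partial_x\big((V(t')g)^kV(t')h\big)dt'$$
would be $O(\|g\|^k_{H^s}\|h\|_{H^s})$ in $H^s$, uniformly in $t\in[0,T]$. Take $\hat g={\bf 1}_{[-1,1]}$ and $\hat h=N^{-s}{\bf 1}_{\{||\xi|-N|\leq1\}}$. The resonance function is $O(N^\alpha)$ on the supports. At $t=cN^{-\alpha}$, with $c$ small, the $H^s$ norm is therefore $\gtrsim N^{1-\alpha}$.
\end{remark}

\begin{remark}
We do not claim that $s_\alpha$ or $k_\alpha$ is optimal. The critical problem is left open when $\alpha\leq2-\sqrt2$ or $k\leq k_\alpha$, and uniqueness is proved only in $X^s$.
\end{remark}

Let us describe the proof. A wave of frequency $N$ crosses a unit interval in time $N^{-\alpha}$, during which the term $u_{\ll N}^k\partial_xu_N$ can change its phase by $N^{1-\alpha}$. This term is not a perturbation, even for small data. As Burq and Planchon \cite{BP} and Vento \cite{V} do for $\alpha=1$, we make it part of the linear operator. Then $v=Q_Nu$ solves
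\begin{equation}\label{lin}
\partial_tv+D_x^\alpha\partial_xv+a\,\partial_xv=f
\end{equation}
with $a=\mu(k+1)u_{\ll N}^k$. We need scale-invariant estimates for (\ref{lin}), and we obtain them without a gauge transform or a parametrix.
\begin{itemize}
\item Two waves with different speeds satisfy a bilinear $L^2$ estimate, which follows from the local conservation of their masses. Such interaction Morawetz arguments in one dimension go back to \cite{PV,CGT}. Their use for quasilinear flows, with frequency localization and uniformity under translations, is due to Ifrim and Tataru \cite{IT1,IT3}. The bilinear estimate controls all interactions with at most three high frequencies.
\item Interactions of four high frequencies may be resonant and, as in \cite{MT}, need another estimate. The main new point is Proposition \ref{prop-lin}. If $a$ has $1-\beta$ derivatives in $L^1$ along the wave $v$, then $v$ satisfies the $L^p_{t,x}$ Strichartz estimate of the free flow for every $p>8-2\beta$. At the critical regularity this applies with any $\beta<\alpha$, which leads to the values of $s_\alpha$ and $k_\alpha$.
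\item On a time interval of length $T$, frequencies below $T^{-1/(1+\alpha)}$ contribute little to the error terms. We record this in a weight depending on $T$, for which any given datum becomes small as $T\to0$.
\end{itemize}

Section \ref{sec-lin} introduces the function spaces and contains the estimates for (\ref{lin}). Theorems \ref{th-crit} and \ref{th-gen} are proved in Section \ref{sec-lwp}, and Theorem \ref{th-scat} and Corollary \ref{cor} in Section \ref{sec-glob}.

\section{Linear estimates}\label{sec-lin}
\subsection{Resolution spaces}\label{sec-spaces}

From now on $\alpha$, $k$ and $s$ are as in Theorem \ref{th-gen}. If $s_c>s_\alpha$, let $s_0=s_c$. Otherwise fix $s_0$ with $s_\alpha<s_0<\min(s,1-\alpha/2)$. In both cases
$$s_c\leq s_0\leq s,\qquad s_\alpha<s_0<1-\alpha/2,$$
and $s_0<s$ whenever $s>s_c$. Since $s_0>s_\alpha$ and $(1-\alpha)(3-2\alpha)>0$, we can choose $\theta$ with
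\begin{equation}\label{theta}
\frac{2-\alpha}{3-\alpha}<\theta<\min\Big(2s_0+\alpha-1,\frac1{2\alpha}\Big).
\end{equation}
Note that $\theta<1$. Put
$$p=2+\frac2{1-\theta},\qquad\sigma=\frac12-\frac\theta{k-2},\qquad s_1=\frac{ks_c-2s_0}{k-2}.$$
Then $p>8-2\alpha$. If $k>6-2\alpha$, we take $\theta$ so close to its lower bound that $p\leq k+2$. As $ks_c\geq2-\alpha>2s_0$, we have $0<s_1\leq s_c$. Moreover
\begin{equation}\label{ident}
(k-2)(\sigma-s_1)=2s_0+\alpha-1-\theta>0,\qquad(k-2)(s_0-s_1)=k(s_0-s_c).
\end{equation}
Finally we fix $\gamma>0$ so small that
\begin{equation}\label{gamma}
\beta:=\alpha-2k\gamma>0,\qquad p>8-2\beta,\qquad s_0\geq1-\beta,\qquad2\gamma\leq\sigma-s_1.
\end{equation}

\begin{definition}
An $N$-density is a pair $(\rho,J)$ of functions on $\R^2$ such that $0\leq\rho\in L^\infty_tL^1_x$,
$$\omega'(\lambda^{-2}N)\rho\leq J\leq\omega'(\lambda^2N)\rho,$$
and $G=\partial_t\rho+\partial_xJ$ is a finite measure. Its size is $[\rho,J]=\|\rho\|_{L^\infty_tL^1_x}+|G|(\R^2)$.

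Let $I$ be a compact interval. The space $S_N=S_N(I)$ consists of the $v\in\C(I,L^2)$ with spectrum in $\{\lambda^{-1}N\leq|\xi|\leq\lambda N\}$ for which
$$\|v\|_{S_N}=\inf\,[\rho,J]^{1/2}+N^{\frac{2+\alpha}p-\frac12}\|v\|_{L^p}<\infty.$$
The infimum is taken over the $N$-densities with $|v|^2\leq\rho$ a.e. on $I\times\R$. For $r\geq0$, $X^r(I)$ is the space of real $u\in\C(I,L^2)$ such that
$$\|u\|_{X^r}^2=\sum_N\la N\ra^{2r}\|Q_Nu\|_{S_N}^2<\infty.$$
\end{definition}

\begin{lemma}\label{lem-basic}
$S_N(I)$ is a Banach space. Its norm is invariant under $\tau_h$ and complex conjugation, and is nondecreasing and subadditive with respect to $I$. Moreover
$$\|v\|_{L^\infty_tL^2_x}\leq\|v\|_{S_N},\quad\|v\|_{L^\infty}\lesssim N^{1/2}\|v\|_{S_N},\quad\|\tau_zv-v\|_{S_N}\lesssim\min(1,N|z|)\|v\|_{S_N}.$$
In particular $X^r(I)$ is a Banach space embedded in $\C(I,H^r)$.
\end{lemma}

\begin{proof}
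The $N$-densities form a translation invariant convex cone. It is stable under sums with summable sizes and under convolution with nonnegative integrable functions. If $|v_n|^2\leq\rho_n$ and $[\rho_n,J_n]\leq c_n^2$, then $|\sum v_n|^2\leq(\sum c_n)\sum c_n^{-1}\rho_n$, and this density has size at most $(\sum c_n)^2$. This gives the triangle inequality and completeness. Adding densities gives subadditivity in $I$.

From $|g*v|^2\leq\|g\|_{L^1}|g|*|v|^2$ we get $\|g*v\|_{S_N}\leq\|g\|_{L^1}\|v\|_{S_N}$. Since $\tau_zv-v=g*v$ with $\|g\|_{L^1}\lesssim\min(1,N|z|)$, the last estimate follows. The other claims follow from the definition and Bernstein's inequality.
\end{proof}

\begin{lemma}\label{lem-bil}
If $N'\leq\lambda^{-5}N$, then $\|vv'\|_{L^2}\lesssim N^{-\alpha/2}\|v\|_{S_N}\|v'\|_{S_{N'}}$.
\end{lemma}

\begin{proof}
Let $(\rho,J)$ be an $N$-density and $(\rho',J')$ an $N'$-density. We must show that $\iint\rho\rho'\,dxdt\lesssim N^{-\alpha}[\rho,J][\rho',J']$. By Fatou's lemma we may assume that both have been mollified in $(t,x)$. Then
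$$\frac d{dt}\iint_{x>y}\rho(x)\rho'(y)\,dxdy=\int(J\rho'-J'\rho)\,dx+\iint_{x>y}\big(G(x)\rho'(y)+\rho(x)G'(y)\big)dxdy.$$
We have $J\rho'-J'\rho\geq\big(\omega'(\lambda^{-2}N)-\omega'(\lambda^{-3}N)\big)\rho\rho'\gtrsim N^\alpha\rho\rho'$, and it remains to integrate in time.
\end{proof}

In the rest of the paper $0<T\leq1$. When $p\leq k+2$ we also allow $T=\infty$.

\begin{lemma}\label{lem-k2}
If $|I|\leq T$, then
$$\|v\|_{L^{k+2}}^{k+2}\lesssim N^{\frac k2-1-\alpha}\la N\ra^{k(s_0-s_c)}\|v\|_{S_N}^{k+2}.$$
Consequently $\sum_N\|u_N\|_{L^{k+2}}\lesssim\|u\|_{X^{s_0}}$.
\end{lemma}

\begin{proof}
If $p\leq k+2$, interpolate between $L^p$ and $L^\infty$. Otherwise $T\leq1$, so $\|v\|_{L^2}\leq\|v\|_{S_N}$. In this case $k+2=2b+(1-b)p$ with $b=1-\frac k2(1-\theta)\in(0,1)$, and H\"older's inequality gives the factor $N^{\frac k2-1-\alpha}N^{(1+\alpha)b}$. By (\ref{theta}) and $k\geq4$,
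$$k(s_0-s_c)-(1+\alpha)b\geq\frac k2(1-\alpha\theta)-1\geq0,$$
which proves the first claim. For the second one, the power of $N$ in the first estimate is positive when $N\leq1$, and equals $ks_0-1<(k+2)s_0$ when $N\geq1$.
\end{proof}

Thus (\ref{eq}) makes sense in distributions for $u\in X^{s_0}(I)$, and this is our notion of solution. The frequency expansions of $u^{k+1}$ converge absolutely in $L^{(k+2)/(k+1)}$. By Bernstein's inequality, $Q_N$ maps this space into $L^1_tL^2_x$.

\subsection{Linear estimates for equation (\ref{lin})}

We first study the mass flux at frequency $1$. Let $\Omega$ be either $\omega$ or one of the functions
$$\Omega_\zeta(\xi)=\frac{\omega(\xi)-\omega(\xi-\zeta)}\zeta,\qquad0<\zeta\leq\tfrac14.$$
These form a bounded subset of $\C^\infty([1/2,2])$, and $\Omega_\zeta'\geq\omega''(2)>0$ on that interval. Fix a real $\tilde\chi\in\C_0^\infty((1/2,2))$ equal to $1$ on $[3/4,3/2]$, and write
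$$\tilde\chi(\xi)\tilde\chi(\eta)\frac{\Omega(\xi)-\Omega(\eta)}{\xi-\eta}=\iint\mathcal K_\Omega(h,h')e^{-ih\xi+ih'\eta}dhdh'.$$
The kernels $\mathcal K_\Omega$ are bounded in the Schwartz class. For $v\in L^2(\R)$ define the real integrable function
$$j_\Omega[v]=\iint\mathcal K_\Omega(h,h')\,\tau_hv\,\overline{\tau_{h'}v}\,dhdh'.$$
If $v$ has spectrum in $[3/4,3/2]$, a comparison of symbols gives
\begin{equation}\label{flux}
\partial_xj_\Omega[v]=2\re\big(\bar v\,i\Omega(D)v\big),\qquad\int j_\Omega[v]\,dx=\la\Omega'(D)v,v\ra_{L^2}.
\end{equation}

\begin{lemma}\label{lem-flux}
There are $\eps_0>0$ and a smooth even function $\psi$ with $\int\psi=1$ and $|\psi'|\lesssim\psi\sim\la x\ra^{-4}$, such that the following holds. If $v\in L^2(\R)$ has spectrum in $[\lambda^{-1},\lambda]$ and $\rho=\psi*|v|^2$, then $|v|^2\lesssim\rho$ and
\begin{gather}
(\omega'(\lambda^{-2})+\eps_0)\rho\leq\psi*j_\omega[v]\leq(\omega'(\lambda^2)-\eps_0)\rho,\label{flux1}\\
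\psi*j_{\Omega_\zeta}[v]\geq\eps_0\rho,\qquad0<\zeta\leq\tfrac14.\label{flux2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\varphi_1$ be the convolution of $(1+x^2)^{-1}$ with a nonzero, nonnegative, even Schwartz function whose spectrum lies in $[-1,1]$. Then $\varphi_1\sim\la x\ra^{-2}$. Also $|\varphi_1(x+h)-\varphi_1(x)|\leq(|h|+h^2)\varphi_1(x)$, because this is true for $(1+x^2)^{-1}$. For $\ell\geq1$, let $\varphi$ be the positive multiple of $\varphi_1(\cdot/\ell)$ with $\|\varphi\|_{L^2}=1$, and let $\psi=\varphi^2$. Uniformly in $\ell$,
$$|\tau_h\varphi\,\tau_{h'}\varphi-\varphi^2|\lesssim\ell^{-1}\la h\ra^2\la h'\ra^2\varphi^2,\qquad\|\varphi\,\tau_hv\|_{L^2}\lesssim\la h\ra^2\|\varphi v\|_{L^2}.$$
Hence
$$\Big|\int\psi\,j_\Omega[v]\,dx-\int j_\Omega[\varphi v]\,dx\Big|\lesssim\ell^{-1}\|\varphi v\|_{L^2}^2=\ell^{-1}\rho(0).$$
The spectrum of $\varphi v$ lies in $[\lambda^{-1}-\ell^{-1},\lambda+\ell^{-1}]$. If we fix $\ell$ large enough, the second identity in (\ref{flux}) gives (\ref{flux1}) and (\ref{flux2}) at $x=0$, and then everywhere by translation. Finally $v=\tilde\chi(D)v$ is the convolution of $v$ with a Schwartz function, so $|v|^2\lesssim\rho$ by the Cauchy-Schwarz inequality.
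\end{proof}

We come to the main linear estimate.

\begin{proposition}\label{prop-lin}
Let $I=[t_0,t_1]$, and let $v\in\C(I,L^2)$ be a solution of (\ref{lin}) with spectrum in $[\lambda^{-1}N,\lambda N]$. Assume that $f\in L^1_tL^2_x$, that $a$ is real with $a,\partial_xa\in L^\infty$, and that
\begin{equation}\label{hyp0}
\min(1,|I|N^{1+\alpha})\|a\|_{L^\infty}\leq\eps_0N^\alpha.
\end{equation}
Let $E$ be such that, for all $h,z\in\R$,
\begin{gather}
\|v(t_0)\|_{L^2}^2\leq E,\qquad\|f\,\tau_hv\|_{L^1}\leq E,\label{hyp1}\\
N\big\|(\tau_za-a)\,\tau_h|v|^2\big\|_{L^1}\leq E\min\big(N|z|,(N|z|)^{1-\beta}\big).\label{hyp2}
\end{gather}
Then $\|v\|_{S_N}^2\lesssim E$.
\end{proposition}

\begin{proof}
Replace $(v,a,f)$ by $(N^{-1/2}v,N^{-\alpha}a,N^{-3/2-\alpha}f)$ evaluated at $(N^{-1-\alpha}t,N^{-1}x)$. This preserves the hypotheses and the conclusion, so we may assume $N=1$. Since $v$ has bounded spectrum and $\partial_tv\in L^1_tL^2_x$, the computations below are justified. Dividing (\ref{hyp2}) by $|z|$ and letting $z\to0$, we find
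\begin{equation}\label{hyp3}
\big\|\partial_xa\,\tau_h|v|^2\big\|_{L^1}\leq E.
\end{equation}

\emph{Step 1: the density.} By (\ref{flux}),
$$\partial_t|v|^2+\partial_x\big(j_\omega[v]+a|v|^2\big)=\partial_xa\,|v|^2+2\re(\bar vf).$$
The right-hand side has $L^1$ norm at most $3E$. Therefore
\begin{equation}\label{mass}
\|v\|_{L^\infty}^2\lesssim\|v\|_{L^\infty_tL^2_x}^2\leq4E.
\end{equation}
Let $\rho={\bf 1}_I(t)\,\psi*|v|^2$. If $|I|\geq1$, then $|a|\leq\eps_0$, and we take $J={\bf 1}_I\,\psi*(j_\omega[v]+a|v|^2)$. If $|I|<1$, we take $J={\bf 1}_I\,\psi*j_\omega[v]$. In this second case $G$ contains the additional term $-\psi'*(a|v|^2)$, whose $L^1$ norm is $\lesssim|I|\,\|a\|_{L^\infty}E\lesssim E$. The jumps at $t_0$ and $t_1$ have mass $O(E)$. By Lemma \ref{lem-flux}, in both cases $(\rho,J)$ is a $1$-density of size $O(E)$, and $|v|^2\lesssim\rho$ on $I\times\R$.

\emph{Step 2: an interaction estimate.} We claim that
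\begin{equation}\label{key}
\big\|Q_\nu|v|^2\big\|_{L^2}^2\lesssim\nu^{\beta-2}E^2,\qquad\nu\leq1.
\end{equation}
Omitting the time variable, set
$$W(x,y)=\int\phi_\nu(z)\,v(x-z)\,\overline{v(y-z)}\,dz,$$
so that $W(y,y)=Q_\nu|v|^2(y)$. The translate $\tau_zv$ solves (\ref{lin}) with the same coefficient $a$ and with right-hand side
$$f_z=\tau_zf+(a-\tau_za)\,\tau_z\partial_xv.$$
Now $\partial_xv$ is the convolution of $v$ with a fixed integrable function, and $2|\tau_{h'}v\,\tau_hv|\leq\tau_{h'}|v|^2+\tau_h|v|^2$. Hence (\ref{hyp1}) and (\ref{hyp2}) give
\begin{equation}\label{fz}
\sup_h\|f_z\,\tau_hv\|_{L^1}\lesssim E\la z\ra^{1-\beta}.
\end{equation}
The operator in (\ref{lin}) is real, so
$$\big(\partial_t+D_x^\alpha\partial_x+D_y^\alpha\partial_y+a(x)\partial_x+a(y)\partial_y\big)W=F,$$
where
$$F(x,y)=\int\phi_\nu(z)\Big(f_z(x)\overline{v(y-z)}+v(x-z)\overline{f_z(y)}\Big)dz.$$
Let $\Psi(r)=\int_{-\infty}^r\psi$ and
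$$\mathcal M(t)=\iint\Psi(x-y)|W|^2dxdy.$$
By (\ref{mass}), $0\leq\mathcal M\lesssim E^2$. Integrating the transport terms by parts, we obtain $\mathcal M'=\mathcal D+R_1+R_2+R_3$ with
\begin{align*}
\mathcal D&=-2\re\iint\Psi(x-y)\,\overline W\,(D_x^\alpha\partial_x+D_y^\alpha\partial_y)W\,dxdy,\\
R_1&=\iint\psi(x-y)\,(a(x)-a(y))\,|W|^2dxdy,\\
R_2&=\iint\Psi(x-y)\,\big((\partial_xa)(x)+(\partial_xa)(y)\big)\,|W|^2dxdy,\\
R_3&=2\re\iint\Psi(x-y)\,\overline WF\,dxdy.
\end{align*}
For $R_1$ and $R_2$ we use $|W|^2\lesssim\int|\phi_\nu(z)||v(x-z)|^2|v(y-z)|^2dz$. Together with (\ref{hyp2}), (\ref{hyp3}) and (\ref{mass}), this gives
$$\int_I|R_1|dt\lesssim E\|v\|_{L^\infty}^2\int\psi(r)|r|dr\lesssim E^2,\qquad\int_I|R_2|dt\lesssim E\|v\|_{L^\infty_tL^2_x}^2\lesssim E^2.$$
For $R_3$ we insert the definitions of $F$ and $W$ and use (\ref{fz}):
$$\int_I|R_3|dt\lesssim\|v\|_{L^\infty_tL^2_x}^2\iint|\phi_\nu(z)\phi_\nu(z')|\,\|f_z\,\tau_{z'}v\|_{L^1}dzdz'\lesssim\nu^{\beta-1}E^2.$$
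It follows that $\int_I\mathcal D\,dt\lesssim\nu^{\beta-1}E^2$.

It remains to bound $\mathcal D$ from below. Let $U(\zeta,r)$ be the unitary Fourier transform in $y$ of $W(y+r,y)$. The function $W$ is a superposition of waves $e^{i\xi x-i\eta y}$ with $\xi,\eta\in[\lambda^{-1},\lambda]$, weighted by $\chi((\xi-\eta)/\nu)$. For $x=y+r$ such a wave equals $e^{i\xi r}e^{i\zeta y}$, where $\zeta=\xi-\eta$. Thus $U(\zeta,\cdot)$ has spectrum in $[\lambda^{-1},\lambda]$, and it vanishes unless $\lambda^{-1}\nu\leq\zeta\leq\lambda-\lambda^{-1}<1/4$. The operator $D_x^\alpha\partial_x+D_y^\alpha\partial_y$ multiplies this wave by $i(\omega(\xi)-\omega(\eta))=i\zeta\Omega_\zeta(\xi)$. By Plancherel's theorem, (\ref{flux}) and Lemma \ref{lem-flux},
\begin{align*}
\mathcal D&=\iint\zeta\,\psi(r)\,j_{\Omega_\zeta}[U(\zeta,\cdot)](r)\,drd\zeta\gtrsim\nu\iint\psi(r)|U(\zeta,r)|^2drd\zeta\\
&\gtrsim\nu\int|U(\zeta,0)|^2d\zeta=\nu\big\|Q_\nu|v|^2\big\|_{L^2_x}^2.
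\end{align*}
This proves (\ref{key}).

\emph{Step 3: the $L^p$ norm.} By (\ref{mass}), $\|Q_\nu|v|^2\|_{L^\infty}\lesssim\nu E$. Interpolating with (\ref{key}), we get
$$\big\|Q_\nu|v|^2\big\|_{L^{p/2}}^{p/2}\lesssim\nu^{\frac p2-4+\beta}E^{p/2}.$$
The power of $\nu$ is positive by (\ref{gamma}). Since $|v|^2=2\re\sum_{\nu\leq1}Q_\nu|v|^2$, summation gives $\|v\|_{L^p}^2\lesssim E$.
\end{proof}

When $a=0$ we can take $E=\|v(t_0)\|_{L^2}^2+\|f\|_{L^1_tL^2_x}\|v\|_{L^\infty_tL^2_x}$. For $v$ with spectrum in $[\lambda^{-1}N,\lambda N]$ this yields
\begin{equation}\label{free}
\|v\|_{S_N}\lesssim\|v(t_0)\|_{L^2}+\|(\partial_t+D_x^\alpha\partial_x)v\|_{L^1_tL^2_x}.
\end{equation}

\section{Local well-posedness}\label{sec-lwp}
\subsection{Nonlinear estimates}

In this subsection $I=[t_0,t_1]$ has length at most $T$. Define
$$\kappa_N=\min\big(1,T^{\frac1{1+\alpha}}N\big),\qquad m_T(N)=\kappa_N^\gamma\max(N^{s_1},N^{s_0}).$$
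The function $m_T$ is nondecreasing and $m_T(2N)\leq4m_T(N)$. Moreover
\begin{equation}\label{mT}
\kappa_N^\gamma N^{s_c}\leq m_T(N)\leq\kappa_N^\gamma\la N\ra^{s_0},\qquad\frac MN\,\kappa_N\leq\kappa_M\quad\text{for }M\leq N.
\end{equation}
Smallness will be measured by
$$\|u\|_{Y_T(I)}=\sup_Nm_T(N)\|Q_Nu\|_{S_N(I)},\qquad|u_0|_T=\sup_Nm_T(N)\|Q_Nu_0\|_{L^2}.$$

\begin{definition}
Let $N_0^*\geq\dots\geq N_{k+1}^*$ be the decreasing rearrangement of $(N_0,\dots,N_{k+1})$. This tuple is admissible if $N_1^*\geq N_0^*/(2k)$ and at least one of the conditions $N_3^*>N_0^*/K$, $N_2^*\leq\lambda^{-5}N_0^*$ holds.
\end{definition}

A tuple with $N_0/2\leq N_1\leq2N_0$ and $N_j\leq N_0/K$ for $j\geq2$ is clearly admissible. So is any tuple of frequencies that can interact.

\begin{lemma}\label{lem-adm}
If $\xi_0+\dots+\xi_{k+1}=0$ with $\lambda^{-1}N_j\leq|\xi_j|\leq\lambda N_j$, then $(N_0,\dots,N_{k+1})$ is admissible.
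\end{lemma}

\begin{proof}
Assume that the $N_j$ are in decreasing order. Then $N_0\leq\lambda^2(k+1)N_1\leq2kN_1$. Suppose that $N_3\leq N_0/K$ and $N_2\geq\lambda^{-4}N_0$. Two of $\xi_0,\xi_1,\xi_2$ have the same sign, so
$$|\xi_0+\xi_1+\xi_2|\geq(2\lambda^{-5}-\lambda)N_0>N_0/5.$$
But $\sum_{j\geq3}|\xi_j|\leq k\lambda N_0/K<N_0/5$, a contradiction.
\end{proof}

\begin{proposition}\label{prop-multi}
Let $(N_0,\dots,N_{k+1})$ be admissible, $L=N_0^*$, $M=N_2^*$ and $v_j\in S_{N_j}$. Set
$$\Pi=\prod_{j=0}^{k+1}\Big(\frac{N_j}L\Big)^\gamma\|v_j\|_{S_{N_j}}\ \prod_{j=2}^{k+1}m_T(N_j).$$
Then
\begin{equation}\label{multi1}
\|v_0\cdots v_{k+1}\|_{L^1}\lesssim L^{-\beta}M^{\beta-1}\,\Pi.
\end{equation}
If in addition $N_j\geq L/2$ for some $j\geq2$, then
\begin{equation}\label{multi2}
\|v_0\cdots v_{k+1}\|_{L^1}\lesssim L^{-1}\,\Pi.
\end{equation}
\end{proposition}

\begin{proof}
Normalize $\|v_j\|_{S_{N_j}}=1$, and let $\Lambda=\|v_0\cdots v_{k+1}\|_{L^1}$. Assume for the moment that $N_0\geq\dots\geq N_{k+1}$. We first show that
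\begin{equation}\label{step1}
\Lambda\lesssim\Lambda_0:=N_0^{-\alpha}N_3^\theta\prod_{j\geq4}N_j^\sigma\la N_j\ra^{s_0-s_1}.
\end{equation}
By the definition of $\sigma$,
\begin{equation}\label{triv}
N_0^{-\alpha}\prod_{j\geq4}N_j^{1/2}\leq\Lambda_0.
\end{equation}

Suppose that $N_3\leq N_0/K$. Then $N_2\leq\lambda^{-5}N_0$ and $N_3\leq N_1/5$. We apply Lemma \ref{lem-bil} to $v_0v_2$ and $v_1v_3$ and put the other factors in $L^\infty$. By (\ref{triv}), this gives (\ref{step1}).

Suppose now that $N_3>N_0/K$. By H\"older's inequality,
$$\Lambda^{k-2}\leq\prod_{j=4}^{k+1}\Lambda_j,\qquad\Lambda_j=\|v_0v_1v_2v_3\,v_j^{k-2}\|_{L^1}.$$
If $N_j\leq\lambda^{-5}N_1$, we use $\theta+(4-2\theta)/p=1$ and Lemma \ref{lem-bil} to get
\begin{align*}
\Lambda_j&\leq\|v_0v_j\|_{L^2}^\theta\|v_1v_j\|_{L^2}^\theta\|v_0\|_{L^p}^{1-\theta}\|v_1\|_{L^p}^{1-\theta}\|v_2\|_{L^p}\|v_3\|_{L^p}\|v_j\|_{L^\infty}^{k-2-2\theta}\\
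&\lesssim N_0^{-\alpha\theta+2-\theta-(2+\alpha)(1-\theta)}N_j^{\frac k2-1-\theta}=N_0^{\theta-\alpha}N_j^{(k-2)\sigma}.
\end{align*}
Otherwise $N_j\sim N_0$, and Lemma \ref{lem-k2} together with (\ref{ident}) gives
$$\Lambda_j\lesssim N_0^{\frac k2-1-\alpha}\la N_0\ra^{k(s_0-s_c)}\sim N_0^{\theta-\alpha}\big(N_j^\sigma\la N_j\ra^{s_0-s_1}\big)^{k-2}.$$
Since $N_3\sim N_0$, (\ref{step1}) follows in this case too.

We can also put $v_0,v_1$ in $L^\infty_tL^2_x$ and all other factors in $L^\infty$. By (\ref{triv}) this gives $\Lambda\lesssim TN_0^{1+\alpha}\Lambda_0$. Combining the two bounds, and recalling that $k\gamma<1$, we obtain
$$\Lambda\lesssim\kappa_{N_0}^{1+\alpha}\Lambda_0\leq\kappa_{N_0}^{k\gamma}\Lambda_0.$$
Next, by (\ref{ident}),
$$\Lambda_0=N_0^{-\alpha}N_2^{\alpha-1}\,N_2^{s_0}N_3^{s_0}\prod_{j\geq4}\max(N_j^{s_1},N_j^{s_0})\cdot\Theta,$$
where, by (\ref{gamma}),
$$\Theta=\Big(\frac{N_3}{N_2}\Big)^{s_0+\alpha-1}\prod_{j\geq4}\Big(\frac{N_j}{N_3}\Big)^{\sigma-s_1}\leq\prod_{j\geq2}\Big(\frac{N_j}{N_2}\Big)^{2\gamma}=\Big(\frac{N_0}{N_2}\Big)^{2k\gamma}\prod_{j\geq2}\Big(\frac{N_j}{N_0}\Big)^{2\gamma}.$$
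We use $\kappa_{N_0}^\gamma(N_j/N_0)^\gamma\leq\kappa_{N_j}^\gamma$ for each $j\geq2$, and $N_1\sim N_0$. Returning to an arbitrary ordering, we have proved
$$\Lambda\lesssim L^{-\beta}M^{\beta-1}\,\kappa_M^\gamma M^{s_0}\prod_{j=3}^{k+1}m_T(N_j^*)\prod_{j=0}^{k+1}\Big(\frac{N_j}L\Big)^\gamma.$$
As $m_T$ is nondecreasing, its product over any $n$ entries of the tuple is at least its product over the $n$ smallest entries. With $\kappa_M^\gamma M^{s_0}\leq m_T(M)$, this gives (\ref{multi1}). For (\ref{multi2}) we use $s_0\geq1-\beta$ to write instead
$$L^{-\beta}M^{\beta-1}\kappa_M^\gamma M^{s_0}\leq L^{-1}m_T(L)\leq4L^{-1}m_T(N_j),$$
where $j\geq2$ is such that $N_j\geq L/2$.
\end{proof}

We now treat solutions and their differences at the same time. Let $u,\tilde u\in X^{s_0}(I)$ solve (\ref{eq}), let $w=u-\tilde u$, and fix $N$. Denote by $\mathcal R(u)$ the sum of the products $u_{N_1}\cdots u_{N_{k+1}}$ in which at least two frequencies exceed $N/K$. An inspection of spectra shows that
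$$Q_N(u^{k+1})=(k+1)Q_N(u_{\ll N}^ku_{\sim N})+Q_N\mathcal R(u).$$
Hence $v=Q_Nw=Q_Nw_{\sim N}$ solves (\ref{lin}) with
$$a=\mu(k+1)u_{\ll N}^k,\qquad f=-(f_1+f_2+f_3),$$
where
\begin{align*}
f_1&=\partial_xQ_N(aw_{\sim N})-a\,\partial_xQ_Nw_{\sim N}=\int\phi_N'(z)\,(\tau_za-a)\,\tau_zw_{\sim N}\,dz,\\
f_2&=\mu\,\partial_xQ_N\big(\mathcal R(u)-\mathcal R(\tilde u)\big),\\
f_3&=\mu(k+1)\,\partial_xQ_N\big((u_{\ll N}^k-\tilde u_{\ll N}^k)\,\tilde u_{\sim N}\big).
\end{align*}
Here $a,\partial_xa\in L^\infty$ and $f\in L^1_tL^2_x$, by Bernstein's inequality and Lemma \ref{lem-k2}.

\begin{lemma}\label{lem-nl}
Assume that $\|u\|_{Y_T(I)},\|\tilde u\|_{Y_T(I)}\leq\delta$, and let $B_{N'}=\|Q_{N'}w\|_{S_{N'}}$. Let $v_0\in S_N$ and $v_1\in S_{N_1}$ have norm at most $1$, where $N/2\leq N_1\leq2N$. Then
\begin{gather}
\kappa_N^{1+\alpha}\|a\|_{L^\infty}\lesssim\delta^kN^\alpha,\label{nl0}\\
N\|(\tau_za-a)v_0v_1\|_{L^1}\lesssim\delta^k\min\big(N|z|,(N|z|)^{1-\beta}\big),\label{nl1}\\
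\|fv_0\|_{L^1}\lesssim\delta^k\sum_{N'}\min\Big(\frac N{N'},\frac{N'}N\Big)^\gamma B_{N'}.\label{nl2}
\end{gather}
If $\tilde u=0$, the last sum can be restricted to $N'\geq N/K$.
\end{lemma}

\begin{proof}
By (\ref{mT}) and $\gamma<\alpha/k$,
$$\|u_{\ll N}\|_{L^\infty}\lesssim\delta\sum_{M\leq N}\frac{M^{1/2}}{m_T(M)}\leq\delta\kappa_N^{-\gamma}\sum_{M\leq N}M^{\alpha/k}\Big(\frac NM\Big)^\gamma\lesssim\delta\kappa_N^{-\gamma}N^{\alpha/k},$$
which gives (\ref{nl0}).

To prove (\ref{nl1}), expand $a$ into products $u_{N_2}\cdots u_{N_{k+1}}$ with $M=\max_{j\geq2}N_j\leq N/K$. Applying $\tau_z-1$ to such a product yields $k$ terms. In each of them one factor is a difference $\tau_zu_{N_j}-u_{N_j}$, and the others are unchanged or translated. By Lemma \ref{lem-basic} and (\ref{multi1}), their contribution to the left-hand side of (\ref{nl1}) is
$$\lesssim\delta^k\Big(\frac NM\Big)^{1-\beta}\min(1,M|z|)\prod_{j\geq2}\Big(\frac{N_j}N\Big)^\gamma.$$
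The quantity $(N/M)^{1-\beta}\min(1,M|z|)$ is bounded both by $N|z|$ and by $(N|z|)^{1-\beta}$. The remaining product is summable, so (\ref{nl1}) follows.

We turn to (\ref{nl2}). Since $\int|\phi_N'(z)||z|dz\lesssim1$, estimate (\ref{nl1}) gives
$$\|f_1v_0\|_{L^1}\lesssim\delta^k\sum_{N/2\leq N'\leq2N}B_{N'}.$$
For $f_2$ and $f_3$ we use the bound $\|v_0\,\partial_xQ_Ng\|_{L^1}\lesssim N\sup_h\|g\,\tau_hv_0\|_{L^1}$. After telescoping, both terms are sums of expressions $\partial_xQ_Ng$, where $g$ is the product of one factor $w_{N'}$ and of $k$ Littlewood-Paley pieces of $u$ or $\tilde u$. We apply Proposition \ref{prop-multi} with $\tau_hv_0$ and $w_{N'}$ as the factors of index $0$ and $1$.

In $f_2$, only admissible tuples contribute, by Lemma \ref{lem-adm}. At least three of the $k+2$ frequencies exceed $N/K$, so $NL^{-\beta}M^{\beta-1}\lesssim1$. We use (\ref{multi1}) and sum over the frequencies of the last $k$ factors for fixed $L$. This gives
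$$\|f_2v_0\|_{L^1}\lesssim\delta^k\sum_{N'}\sum_{L\geq\max(N,N')}\Big(\frac NL\Big)^\gamma\Big(\frac{N'}L\Big)^\gamma B_{N'},$$
which is bounded by the right-hand side of (\ref{nl2}). In $f_3$, the tuples are admissible, $L\sim N$, and the factor coming from $\tilde u_{\sim N}$ has frequency at least $L/2$. Thus (\ref{multi2}) gives
$$\|f_3v_0\|_{L^1}\lesssim\delta^k\sum_{N'\leq N/K}\Big(\frac{N'}N\Big)^\gamma B_{N'}.$$

If $\tilde u=0$, then $f_3=0$ and $w=u$. In each product in $\mathcal R(u)$ we may then give the role of $w_{N'}$ to a factor of frequency larger than $N/K$.
\end{proof}

Call a function $\mathfrak m:\D\to(0,\infty)$ a \emph{weight} if it is nondecreasing and $\mathfrak m(2N)\leq2^{s+2}\mathfrak m(N)$. Examples are $m_T(N)$, $\la N\ra^s$ and $\la N\ra^2$.

\begin{proposition}\label{prop-apriori}
There are $\delta_1>0$ and $C_1\geq1$, independent of $T$ and $I$, with the following property. If $u,\tilde u\in X^{s_0}(I)$ are solutions of (\ref{eq}) whose $Y_T(I)$ norms are at most $\delta_1$, then
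\begin{equation}\label{lip}
\|u-\tilde u\|_{X^0(I)}\leq C_1\|u(t_0)-\tilde u(t_0)\|_{L^2}.
\end{equation}
Moreover, for every weight $\mathfrak m$ and $q\in\{2,\infty\}$,
\begin{equation}\label{apriori}
\big\|\mathfrak m(N)\|Q_Nu\|_{S_N}\big\|_{\ell^q_N}\leq C_1\big\|\mathfrak m(N)\|Q_Nu(t_0)\|_{L^2}\big\|_{\ell^q_N},
\end{equation}
provided the left-hand side is finite.
\end{proposition}

\begin{proof}
For small $\delta_1$, (\ref{nl0}) implies (\ref{hyp0}). Let $\Sigma_N$ be the sum in (\ref{nl2}), and note that $\Sigma_N\geq B_N$. By (\ref{nl1}) and (\ref{nl2}), Proposition \ref{prop-lin} applies to $v=Q_Nw$ with $E=\|Q_Nw(t_0)\|_{L^2}^2+C\delta_1^kB_N\Sigma_N$. Therefore
$$B_N\lesssim\|Q_Nw(t_0)\|_{L^2}+\delta_1^k\Sigma_N.$$
Young's inequality gives $\|\Sigma_N\|_{\ell^2}\lesssim\|B_N\|_{\ell^2}$, and (\ref{lip}) follows when $\delta_1$ is small.

Now take $\tilde u=0$. Only frequencies $N'\geq N/K$ occur in $\Sigma_N$, and for these $\mathfrak m(N)\lesssim\mathfrak m(N')$, uniformly over all weights. Hence $\|\mathfrak m(N)\Sigma_N\|_{\ell^q}\lesssim\|\mathfrak m(N)B_N\|_{\ell^q}$, which gives (\ref{apriori}).
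\end{proof}

\subsection{Existence and uniqueness in $H^s(\R)$}\label{sec-exist}

We prove Theorem \ref{th-gen}. The equation and the spaces $X^s$ are invariant under $(t,x)\mapsto(-t,-x)$, so we consider only positive times.

We use the following consequence of the classical energy method, see \cite{ABFS}. For real $u_0\in H^\infty(\R)$, (\ref{eq}) has a maximal solution $u\in\C^1([0,T^*),H^\infty)$. It conserves the $L^2$ norm and the energy, and $\|u(t)\|_{H^2}$ is unbounded if $T^*<\infty$.

By (\ref{free}), such a solution belongs to $X^r([0,T'])$ for all $r\geq0$ and $T'<T^*$. The same estimate shows that, for $[t,t+h]\subset[0,T']$,
\begin{equation}\label{short}
\|u\|_{Y_T([t,t+h])}\leq C_0|u(t)|_T+C(u,T')\,h,
\end{equation}
where $C_0\geq1$ is independent of $u$ and $T$. Set
$$\delta_0=\frac{\delta_1}{3C_0C_1},\qquad\U_T=\{u_0\in H^s(\R):|u_0|_T<\delta_0\}.$$
By (\ref{mT}), $\U_T$ is open in $H^s$. Given $u_0\in H^s$, the sequence $\la N\ra^{s_0}\|Q_Nu_0\|_{L^2}$ is bounded and tends to $0$ as $N\to\infty$. Also $\kappa_N\to0$ as $T\to0$, uniformly for bounded $N$. Hence $|u_0|_T\to0$, and $u_0\in\U_T$ for small $T$. If $s>s_c$, then $s>s_0$ and
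$$|u_0|_T\lesssim T^{\min(\gamma,s-s_0)/(1+\alpha)}\|u_0\|_{H^s},$$
so $T$ depends only on a bound for $\|u_0\|_{H^s}$. It remains to solve the problem on $[0,T]$ for data in $\U_T$.

\vskip 0.3cm
\emph{Smooth data.} Let $u_0\in\U_T\cap H^\infty$ and $T'<\min(T,T^*)$. Choose $h>0$ such that $T'/h$ is an integer and $C(u,T')h\leq\delta_0$. Suppose that $t=0$, or that $\|u\|_{Y_T([0,t])}\leq C_1\delta_0$. Then $|u(t)|_T\leq C_1\delta_0$, and by subadditivity and (\ref{short}),
$$\|u\|_{Y_T([0,t+h])}\leq(C_1+C_0C_1+1)\delta_0\leq\delta_1.$$
Estimate (\ref{apriori}) with $\mathfrak m=m_T$ and $q=\infty$ improves this bound to $C_1\delta_0$. By induction, $\|u\|_{Y_T([0,T'])}\leq C_1\delta_0$. Now (\ref{apriori}) with $\mathfrak m=\la N\ra^2$ and $q=2$ bounds $\|u(t)\|_{H^2}$ independently of $T'$. For finite $T$ it follows that $T^*>T$, and the same argument applies with $T'=T$.

\vskip 0.3cm
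\emph{Rough data and continuity.} Let $u_0^n\in\U_T\cap H^\infty$ converge in $H^s$ to $u_0\in\U_T$, and let $u^n$ be the corresponding solutions. We use frequency weights in the manner of Koch and Tzvetkov \cite{KT}. Since $(u_0^n)$ is relatively compact in $H^s$, there is a nondecreasing sequence $d_N\geq1$, with $d_{2N}\leq2d_N$ and $d_N\to\infty$ as $N\to\infty$, such that
$$A^2=\sup_n\sum_Nd_N^2\la N\ra^{2s}\|Q_Nu_0^n\|_{L^2}^2<\infty.$$
Let $L\geq1$. We apply (\ref{lip}) to the frequencies below $L$, and (\ref{apriori}) with $\mathfrak m=d_N\la N\ra^s$ to the others. This gives
$$\|u^n-u^{n'}\|_{X^s}\lesssim L^s\|u_0^n-u_0^{n'}\|_{L^2}+A/d_L.$$
Thus $(u^n)$ converges in $X^s([0,T])$. By Lemma \ref{lem-k2}, the limit solves (\ref{eq}) with datum $u_0$.

We have shown that the flow map, defined on the dense subset $\U_T\cap H^\infty$, sends every sequence that converges in $\U_T$ to a sequence that converges in $X^s$. It therefore extends to a continuous map from $\U_T$ to $X^s([0,T])$. The estimate (\ref{lip}) passes to the limit, and so do the bounds
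\begin{equation}\label{bounds}
\|u\|_{Y_T}\leq C_1\delta_0,\qquad\|u\|_{X^s}\lesssim\|u_0\|_{H^s}.
\end{equation}

\vskip 0.3cm
\emph{Uniqueness.} Let $u,\tilde u\in X^s([0,T_0])$ be two solutions with the same datum. The sequence $\la N\ra^{s_0}\|Q_Nu\|_{S_N([0,T_0])}$ is square summable. As above, it follows that $\sup_Nm_T(N)\|Q_Nu\|_{S_N([0,T_0])}\to0$ as $T\to0$, and the same holds for $\tilde u$. For small $T$, Proposition \ref{prop-apriori} therefore applies on every subinterval of $[0,T_0]$ of length at most $T$. Finitely many applications of (\ref{lip}) give $u=\tilde u$. This completes the proof of Theorems \ref{th-gen} and \ref{th-crit}.

\section{Global solutions}\label{sec-glob}

\begin{proof}[Proof of Theorem \ref{th-scat}]
Since $k>6-2\alpha$, we have $p\leq k+2$ and may take $T=\infty$. By (\ref{mT}), $|u_0|_\infty\lesssim\|u_0\|_{H^s}$. If $\alpha$ and $k$ are as in Theorem \ref{th-crit}, then $k\geq5>6-2\alpha$ and $s_0=s_1=s_c$, so that $|u_0|_\infty\lesssim\|u_0\|_{\dot H^{s_c}}$. In either case $u_0\in\U_\infty$ when $\eps$ is small. The argument of Section \ref{sec-exist} then gives a global solution which satisfies (\ref{bounds}) on every interval $[0,T']$, uniformly in $T'$. In particular
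$$\sum_N\la N\ra^{2s}\sup_{t\geq0}\|Q_Nu(t)\|_{L^2}^2<\infty.$$
It thus suffices to prove that $V(-t)Q_Nu(t)$ converges in $L^2$ as $t\to+\infty$, for each fixed $N$.

The derivative of this function is $F(t)=-\mu V(-t)\partial_xQ_N(u^{k+1})(t)$. Apply Lemma \ref{lem-nl} to the pair of solutions $(0,u)$. For this pair $a=0$ and $f=\mu\partial_xQ_N(u^{k+1})$. Given $g\in L^2$, we take $v_0=V(t){\bf 1}_{[\lambda^{-1}N,\lambda N]}(D)g$ in (\ref{nl2}). By (\ref{free}) and (\ref{bounds}),
$$\int_0^\infty|\la F(t),g\ra_{L^2}|\,dt\leq C\|g\|_{L^2},$$
with $C$ independent of $g$. We conclude with the classical argument of Orlicz. For disjoint bounded intervals $I_1,\dots,I_n$ and any choice of signs, duality gives $\|\sum_j\pm\int_{I_j}F\|_{L^2}\leq C$. Squaring and averaging over the signs, we obtain
$$\sum_j\Big\|\int_{I_j}F\,dt\Big\|_{L^2}^2\leq C^2.$$
Hence $\int_0^tF$ satisfies the Cauchy criterion as $t\to+\infty$. Negative times follow by symmetry.
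\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The inequality $\alpha/2>s_\alpha$ is equivalent to $(1-\alpha)(6-2\alpha)<1$, that is, to $\alpha>2-\sqrt{3/2}$. The inequality $\alpha/2\geq s_c$ is equivalent to $k\leq\frac{2\alpha}{1-\alpha}$. So Theorem \ref{th-gen} applies with $s=\alpha/2$. It covers $\alpha=\frac k{k+2}$ for $k\geq7$, because $7/9>2-\sqrt{3/2}$.

In this range $H^{\alpha/2}(\R)\subset L^{k+2}(\R)$. By approximation with smooth solutions, the $L^2$ norm and the energy are conserved. When $k$ is even and $\mu=1$, they control $\|u(t)\|_{H^{\alpha/2}}$. If moreover $k<\frac{2\alpha}{1-\alpha}$, the local existence time depends only on this norm, and the solution extends to all times.
\end{proof}

\end{document}
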